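\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\DeclareMathOperator{\supp}{supp}

\title{\bfseries\Large The structure of mean equicontinuous actions\\ without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuhrmann, Gröger and Lenz proved that an action of an amenable group is mean equicontinuous precisely when it is a topo-isomorphic extension of its maximal equicontinuous factor. We remove amenability from this theorem. For an arbitrary locally compact $\sigma$-compact group, averaging along a random walk gives a Weyl, a Besicovitch and an almost everywhere version of mean equicontinuity. We characterize all three, without assuming minimality or the existence of an invariant measure. They correspond to topo-isomorphy over, respectively, an equicontinuous system, a system with a harmonic metric, and (after joining with a boundary) an equicontinuous extension of a boundary. The first characterization also has a form which involves no random walk. The three classes differ for the free group, and a countable group is amenable if and only if they agree for all minimal actions and all random walks.
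\end{abstract}

\section{Introduction}

An action is mean equicontinuous if nearby points stay close on average. This condition goes back to Fomin \cite{Fom}, and it is of interest because it pins down the structure of the action. Building on work of Li, Tu and Ye \cite{LTY}, Downarowicz and Glasner \cite{DG} showed that a minimal $\Z$-action is mean equicontinuous exactly when no invariant measure can tell it apart from its maximal equicontinuous factor. Fuhrmann, Gröger and Lenz \cite[Theorem~1.1]{FGL} proved this for all actions of locally compact $\sigma$-compact amenable groups.

The hypothesis that remains is amenability. It enters both sides of the equivalence, since it supplies the Følner averages as well as the invariant measures. On a general group, these can be replaced by random walks and stationary measures. What is the structure of a mean equicontinuous action in this setting?

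We answer this question for every non-degenerate random walk (Theorem~\ref{thm:main}). If the averages are required to be uniform along orbits, then the theorem of \cite{FGL} holds for all groups, and it can even be stated without a random walk (Theorem~\ref{thm:finite}). For two weaker requirements, the maximal equicontinuous factor is too small, and we determine what replaces it. We also show that these replacements are necessary (Theorem~\ref{thm:sharp}).

Within the class of amenable groups, the results of \cite{FGL} have been developed in several directions. Hauser \cite{Hau} studied mean equicontinuous factor maps. Breitenbücher, Haupt and Jäger \cite{BHJ} and Liu \cite{Liu} obtained a multivariate structure theorem for minimal actions. The maximal mean equicontinuous factor is described in \cite{HL}, and the dependence on the Følner sequence is examined in \cite{FGH}.

For general groups, the closest predecessor of our results is Furstenberg's characterization of mean proximality \cite{Fur73}, which is the case of Theorem~\ref{thm:main}~(a) where the factor is a point. Our notion of topo-isomorphy is a topological form of the proximal extensions of Furstenberg and Glasner \cite{FG}; for the measure-theoretic structure of stationary actions, see also \cite{Ede}. The tower in Theorem~\ref{thm:main}~(c) has a shape similar to the one which Glasner \cite{Gla18} obtained as a necessary condition for tameness of a minimal action (see also \cite{HZ}). Our proof borrows two ideas from that circle: Glasner's use of a proximal system of measures as a base \cite{Gla75}, and McMahon's use of semicontinuous invariant functions \cite{McM}.

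\subsection{Basic notation and definitions}

Throughout, $G$ is a locally compact $\sigma$-compact group. A \emph{system} $(X,G)$ is a jointly continuous action of $G$ on a compact metric space $(X,d)$, where we assume $d\leq1$. Products carry the diagonal action, and $\Delta$ denotes the diagonal of $X\times X$. The space $\M(X)$ of Borel probability measures, with the weak-* topology, is again a system. A pair of points is \emph{proximal} if its orbit closure meets $\Delta$. A system is \emph{proximal} if all pairs are, and \emph{strongly proximal} if every orbit closure in $\M(X)$ contains a Dirac measure. Strongly proximal systems are proximal.

For a factor map $h\colon X\to Y$, put $R_h=\{(x,x'): h(x)=h(x')\}$. The extension $h$ is \emph{equicontinuous} if for each $\eps>0$ there is $\delta>0$ such that $\sup_g d(gx,gx')\leq\eps$ for all $(x,x')\in R_h$ with $d(x,x')<\delta$. We say that $h$ is an \emph{isomorphism with respect to} $\kappa\in\M(X)$ if it is injective on a Borel set of full $\kappa$-measure. We write $\pi\colon X\to\T$ for the map onto the maximal equicontinuous factor (MEF), and we equip $\T$ with an invariant metric.

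A \emph{step distribution} is a Radon probability measure $p$ on $G$ whose support generates a dense subsemigroup. No symmetry, moment or absolute continuity condition is imposed. On every system, $p$ defines the operators
\[
 Pf(x)=\int f(gx)\,dp(g),\qquad A_n=\frac1n\sum_{k=0}^{n-1}P^k .
\]
A measure $\nu\in\M(X)$ is \emph{stationary} if $\nu(Pf)=\nu(f)$ for all $f\in C(X)$. In this case, the \emph{limit measure}
\[
 \nu_\omega=\lim_{n\to\infty}g_1\cdots g_n\nu
\]
exists for $p^{\mathbb N}$-almost every $\omega=(g_1,g_2,\ldots)$. If $\nu$ is invariant, then $\nu_\omega=\nu$. The \emph{maximal support} of a system is the closure of the union of the supports of its stationary measures. By separability, it is the support of a single stationary measure.

\subsection{Main results}

Fix a step distribution $p$. Regarding $d$ as a function on the product system, we define the pseudometrics
\[
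 D(x,y)=\limsup_{n\to\infty}A_nd(x,y),\qquad
 W(x,y)=\limsup_{n\to\infty}\,\sup_{g\in G}A_nd(gx,gy).
\]
We call $(X,G)$ \emph{Weyl-$p$-mean equicontinuous} if for each $\eps>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $W(x,y)<\eps$. If this holds with $D$ in place of $W$, we call it \emph{Besicovitch-$p$-mean equicontinuous}. We call it \emph{essentially $p$-mean equicontinuous} if for each $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:ess}
 \lambda\{(x,y): d(x,y)<\delta,\ D(x,y)\geq\eps\}=0
 \quad\text{for all stationary }\lambda\in\M(X\times X).
\end{equation}
Each of these properties implies the next one.

On the structural side, we need three notions. A factor map $h\colon X\to Y$ is a \emph{$p$-topo-isomorphy}, and $X$ is a \emph{$p$-topo-isomorphic extension} of $Y$, if for every stationary $\nu$ on $X$ the map $h$ is an isomorphism with respect to almost every $\nu_\omega$. A \emph{$p$-boundary} is a minimal system $B$ which is a $p$-topo-isomorphic extension of a point; we write $X\vee B$ for the maximal support of $X\times B$. Finally, a system is \emph{harmonic} if it has a compatible metric $\rho$ which is preserved on average, that is,
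\[
 \rho(x,y)=\int\rho(gx,gy)\,dp(g).
\]
Every system has a maximal harmonic factor (Lemma~\ref{lem:mhf}).

\begin{theorem}[Mean equicontinuity and topo-isomorphy]\label{thm:main}
Let $(X,G)$ be any system and $p$ any step distribution.
\begin{enumerate}
\item[(a)] $(X,G)$ is Weyl-$p$-mean equicontinuous if and only if it is a $p$-topo-isomorphic extension of its MEF.
\item[(b)] $(X,G)$ is Besicovitch-$p$-mean equicontinuous if and only if it is a $p$-topo-isomorphic extension of its maximal harmonic factor.
\item[(c)] $(X,G)$ is essentially $p$-mean equicontinuous if and only if there is a $p$-boundary $B$ such that the projection $X\vee B\to B$ decomposes as
\[
 X\vee B\longrightarrow Z\longrightarrow B,
\]
where the first map is a $p$-topo-isomorphy and the second is an equicontinuous extension.
\end{enumerate}
\end{theorem}

For amenable $G$ and a suitable $p$, part (a) is exactly \cite[Theorem~1.1]{FGL}, see Proposition~\ref{prop:amenable}. Most of our work goes into part (c). Passing to $X\vee B$ is a mild operation: this system is a $p$-topo-isomorphic extension of the maximal support of $X$, and it is minimal if $X$ is (Corollary~\ref{cor:inj}). For harmonic systems one can take $Z=X\vee B$ (Corollary~\ref{cor:harm}), which gives further information on the factor in part (b).

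The next theorem frees part (a) from the choice of $p$. For amenable $G$, its first two conditions are equivalent to mean equicontinuity and topo-isomorphy as defined in \cite{FGL}.

\begin{theorem}[Mean equicontinuity and finite averages]\label{thm:finite}
For any system $(X,G)$, the following are equivalent.
\begin{enumerate}
\item[(i)] For each $\eps>0$ there are $\delta>0$ and $s_1,\ldots,s_n\in G$ such that $d(x,y)<\delta$ implies $\frac1n\sum_{i=1}^n d(s_igx,s_igy)<\eps$ for all $g\in G$.
\item[(ii)] Every non-empty closed invariant subset of $\M(X)$ contains a measure with respect to which $\pi\colon X\to\T$ is an isomorphism.
\item[(iii)] $(X,G)$ is Weyl-$p$-mean equicontinuous for some step distribution $p$.
\end{enumerate}
\end{theorem}

The two weaker notions can be read off from the product system. The first part of the following statement is a counterpart of \cite[Theorem~1.2]{FGL}.

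\begin{theorem}[Mean equicontinuity and the product system]\label{thm:product}\mbox{}
\begin{enumerate}
\item[(a)] $(X,G)$ is Besicovitch-$p$-mean equicontinuous if and only if $A_nf$ converges uniformly for every $f\in C(X\times X)$.
\item[(b)] $(X,G)$ is essentially $p$-mean equicontinuous if and only if for each $\eps>0$ there is $\delta>0$ such that $W(x,y)<\eps$ for all $(x,y)$ in the maximal support of $X\times X$ with $d(x,y)<\delta$.
\end{enumerate}
\end{theorem}

In the presence of an invariant measure of full support, the three classes coincide.

\begin{theorem}[Mean equicontinuity and invariant measures]\label{thm:inv}
Suppose that $(X,G)$ has an invariant measure of full support. Then each of the three versions of $p$-mean equicontinuity holds if and only if all stationary measures on $X$ are invariant and $\pi$ is an isomorphism with respect to each of them.
\end{theorem}

Our last result shows that Theorem~\ref{thm:main} cannot be simplified in general.

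\begin{theorem}[Mean equicontinuity and amenability]\label{thm:sharp}\mbox{}
\begin{enumerate}
\item[(a)] Let $G$ be countable. The three versions of $p$-mean equicontinuity agree for all minimal systems if and only if every $p$-boundary is a point. This is the case for every $p$ if and only if $G$ is amenable.
\item[(b)] For the simple random walk on the free group of rank two, there is a minimal Besicovitch-$p$-mean equicontinuous system which is not a $p$-topo-isomorphic extension of any equicontinuous extension of a proximal system.
\end{enumerate}
\end{theorem}

In particular, the three classes are distinct for the free group, and $X\vee B$ cannot be replaced by $X$ in Theorem~\ref{thm:main}~(c), even for minimal systems.

\section{Some preliminaries on stationary measures}

We use the following standard facts, see \cite[Chapter~2]{BQ} and \cite{Fur73,FG}.
\begin{itemize}
\item For any sequence $(\kappa_n)$ in $\M(X)$, all limit points of $A_n^*\kappa_n$ are stationary. Hence non-empty closed invariant sets carry stationary measures, and stationary measures lift along factor maps.
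\item If $\Lambda$ is stationary on $Y$ and $y\mapsto\kappa_y\in\M(X)$ is Borel and equivariant, then $\int\kappa_y\,d\Lambda(y)$ is stationary.
\item The distribution of $\nu_\omega$ is a stationary measure on $\M(X)$ with barycenter $\nu$. Taking limit measures commutes with push-forwards under continuous equivariant maps and with finite convex combinations.
\item Every stationary measure is an integral of \emph{ergodic} (that is, extremal) ones. If $\nu$ is stationary and $f$ is continuous, then $A_nf$ converges $\nu$-almost everywhere. The limit is $\nu(f)$ if $\nu$ is ergodic.
\end{itemize}
In particular,
\begin{equation}\label{eq:dD}
 \lambda(D)=\lambda(d)\quad\text{for every stationary }\lambda\in\M(X\times X).
\end{equation}

We also record a consequence of compactness. If $f$ and $\rho\geq0$ are continuous and $\eps>0$, then
\begin{equation}\label{eq:dom}
 f<\eps\text{ on }\{\rho=0\}\quad\Longrightarrow\quad f\leq\eps+C\rho\ \text{ for some }C>0.
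\end{equation}
This shows that none of our definitions depends on the choice of $d$.

\begin{lemma}\label{lem:max}
The support of a stationary measure is invariant. If $f$ is real, continuous and $Pf=f$, then the set where $f$ attains its minimum is invariant, and $f(gx)=f(x)$ for all $g\in G$ and all $x$ in the maximal support.
\end{lemma}
\begin{proof}
Let $C$ be the support or the set of minima. If $x\in C$, then $gx\in C$ for $p$-almost every $g$, and so for all $g\in\supp p$. The elements mapping $C$ into itself form a closed subsemigroup, which must therefore be $G$. For stationary $\nu$,
\[
 \iint(f(gx)-f(x))^2\,dp(g)\,d\nu(x)=\nu(P(f^2))-2\nu(fPf)+\nu(f^2)=0.
\]
Thus the closed subsemigroup of all $g$ with $f\circ g=f$ on $\supp\nu$ contains $\supp p$, and it equals $G$.
\end{proof}

For a non-empty closed invariant set $C\ssq X\times X$, put
\[
 w(C)=\max\{\lambda(d):\lambda\in\M(C)\text{ is stationary}\}.
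\]
We call $C$ \emph{negligible} if $w(C)=0$, that is, if all its stationary measures are carried by $\Delta$. A negligible set consists of proximal pairs.

\begin{lemma}\label{lem:w}
We have $\max_CA_nd\to w(C)$. In particular, $W(x,y)=w(\overline{G(x,y)})$. If $C_1\supseteq C_2\supseteq\cdots$ are non-empty, closed and invariant, then $w(C_k)\to w(\bigcap_kC_k)$.
\end{lemma}
\begin{proof}
Every stationary $\lambda$ on $C$ satisfies $\lambda(d)=\lambda(A_nd)\leq\max_CA_nd$. Conversely, if this maximum is attained at $z_n$, then all limit points of $A_n^*\delta_{z_n}$ are stationary measures on $C$. For the last claim, take a limit point of measures realizing $w(C_k)$.
\end{proof}

\section{Topo-isomorphic extensions}

In this section we prove parts (a) and (b) of Theorem~\ref{thm:main}, as well as the ``if'' direction of part (c).

\subsection{Basics on topo-isomorphic extensions}

The next criterion is due to Furstenberg \cite{Fur73} when $Y$ is a point. Its analogue for amenable groups appears in \cite{Hau}, and relative products are used in the same way in \cite{DG,FGL}.

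\begin{proposition}\label{prop:crit}
For a factor map $h\colon X\to Y$, the following are equivalent.
\begin{enumerate}
\item[(i)] $h$ is a $p$-topo-isomorphy.
\item[(ii)] $R_h$ is negligible.
\item[(iii)] For every stationary measure $\Lambda$ on $\M(X)$, the map $h$ is an isomorphism with respect to $\Lambda$-almost every $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\lambda\in\M(R_h)$, let $\bar\lambda$ be the mean of its two marginals. If $h$ is injective on a set $M$ with $\bar\lambda(M)=1$, then $\lambda$ is carried by $R_h\cap M^2\ssq\Delta$. Hence
\begin{equation}\label{eq:marg}
 h\text{ is an isomorphism with respect to }\bar\lambda\quad\Longrightarrow\quad\lambda(\Delta)=1.
\end{equation}

(i)$\Rightarrow$(ii): Let $\lambda$ be stationary on $R_h$. The mean of the marginals of $\lambda_\omega$ is $(\bar\lambda)_\omega$. So \eqref{eq:marg} gives $\lambda_\omega(\Delta)=1$ almost surely, and $\lambda(\Delta)=1$.

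(ii)$\Rightarrow$(iii): Disintegrate $\kappa\in\M(X)$ over $h$ and put $r(\kappa)=\int\kappa_y\otimes\kappa_y\,d(h\kappa)(y)\in\M(R_h)$. The map $r$ is equivariant. It is also Borel. Indeed, let $\mathcal P_k$ be the preimages of a refining generating sequence of finite Borel partitions of $Y$. By martingale convergence,
\[
 r(\kappa)=\lim_{k\to\infty}\sum_{A\in\mathcal P_k,\ \kappa(A)>0}\frac{\kappa|_A\otimes\kappa|_A}{\kappa(A)}.
\]
Now $\int r(\kappa)\,d\Lambda(\kappa)$ is stationary, so $r(\kappa)(\Delta)=1$ for almost every $\kappa$. For such $\kappa$, almost all $\kappa_y$ are Dirac measures, which means that $h$ is an isomorphism with respect to $\kappa$.

(iii)$\Rightarrow$(i): Take for $\Lambda$ the distribution of $\nu_\omega$.
\end{proof}

\begin{corollary}\label{cor:inj}
A $p$-topo-isomorphy is injective on stationary measures. If $B$ is a $p$-boundary, then $X\vee B$ is a $p$-topo-isomorphic extension of the maximal support of $X$, and it is minimal if $X$ is minimal.
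\end{corollary}
\begin{proof}
Two stationary measures with the same image under $h$ have a coupling on $R_h$. Averaging with $A_n^*$ yields a stationary coupling on $R_h$. This is carried by $\Delta$, so the measures agree.

Since $B\times B$ is negligible, so is the relation defined by $X\times B\to X$. As stationary measures lift, the second claim follows. If $X$ is minimal, a minimal subset of $X\times B$ projects onto $X$. It thus carries a lift of each stationary measure on $X$. By injectivity, it carries all stationary measures on $X\times B$.
\end{proof}

\begin{lemma}\label{lem:mhf}
Among the continuous pseudometrics $\rho$ on $X$ with $P\rho=\rho$, there is one, $\rho_*$, whose zero set is contained in the zero sets of all others. The quotient $X/\{\rho_*=0\}$ is a harmonic factor through which every factor map onto a harmonic system passes.
\end{lemma}
\begin{proof}
Take a uniformly dense sequence $(\rho_j)$ among such pseudometrics bounded by $1$, and put $\rho_*=\sum_j2^{-j}\rho_j$. Its zero set is a closed equivalence relation, which is invariant by Lemma~\ref{lem:max}. On the quotient, $\rho_*$ is a compatible metric. Maximality follows by pulling back harmonic metrics to $X$.
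\end{proof}

\subsection{Topo-isomorphy implies mean equicontinuity}

\begin{proposition}\label{prop:tower}
Let $h\colon Y\to Z$ be a $p$-topo-isomorphy and let $\sigma\colon Z\to B$ be an equicontinuous extension. For each $\eps>0$ there is $\delta>0$ such that $W(y,y')<\eps$ for all $(y,y')\in R_{\sigma\circ h}$ with $d(y,y')<\delta$.
\end{proposition}
\begin{proof}
The sets
\[
 C_k=\Big\{(y,y')\in R_{\sigma\circ h}:\sup_g d_Z(gh(y),gh(y'))\leq1/k\Big\}
\]
are closed invariant neighborhoods of the diagonal in $R_{\sigma\circ h}$. They decrease to the negligible set $R_h$. By Lemma~\ref{lem:w}, we have $\sup_{C_k}W\leq w(C_k)\to0$.
\end{proof}

Taking $B$ to be a point gives the ``if'' direction of Theorem~\ref{thm:main}~(a). That of part (c) is contained in the next statement.

\begin{corollary}\label{cor:tower}
If $X\vee B\to B$ decomposes as in Theorem~\ref{thm:main}~(c), then the condition on $W$ in Theorem~\ref{thm:product}~(b) holds. This condition implies essential $p$-mean equicontinuity.
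\end{corollary}
\begin{proof}
Lift a stationary measure of maximal support on $X\times X$ to a stationary measure on $X\times X\times B$. Both of its projections to $X\times B$ are carried by $X\vee B$. So for each $(x,x')$ in the maximal support of $X\times X$, there is $b$ with $(x,b),(x',b)\in X\vee B$. Now apply Proposition~\ref{prop:tower} to $Y=X\vee B$ with the maximum metric. The last claim follows from $D\leq W$.
\end{proof}

\begin{proposition}\label{prop:harm}
If $X$ is a $p$-topo-isomorphic extension of a harmonic system, then $X$ is Besicovitch-$p$-mean equicontinuous and $A_nf$ converges uniformly for every $f\in C(X\times X)$.
\end{proposition}
\begin{proof}
Let $\rho$ be the pull-back of the harmonic metric and let $\eps>0$. As $\{\rho=0\}$ is negligible, Lemma~\ref{lem:w} and \eqref{eq:dom} provide $N$ and $C$ with $A_Nd\leq\eps+C\rho$. Since $A_n\rho=\rho$ and $\|A_nA_Nd-A_nd\|_\infty\leq2N/n$, we get
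\[
 A_nd\leq\eps+C\rho+2N/n.
\]
Each $A_nd$ is continuous and vanishes on $\Delta$. It follows that $\sup_nA_nd(x,y)\to0$ uniformly as $d(x,y)\to0$, which proves the first claim.

If $f$ is Lipschitz on $X\times X$, then
\[
 |A_nf(x,y)-A_nf(x',y')|\leq L\big(A_nd(x,x')+A_nd(y,y')\big)
\]
for some $L$. So $(A_nf)$ is relatively compact by the Arzelà--Ascoli Theorem, and it converges by the Mean Ergodic Theorem for contractions of Banach spaces. Lipschitz functions are dense, so the second claim follows.
\end{proof}

\subsection{Mean equicontinuity implies topo-isomorphy}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a) and (b)]
Only the ``only if'' directions remain.

(a) Here $W$ is a continuous invariant pseudometric, so $X/\{W=0\}$ is an isometric factor. Hence $D\leq W=0$ on $R_\pi$, and $R_\pi$ is negligible by \eqref{eq:dD}.

(b) Choose a subsequence $A_{n_k}d$ which converges on a countable dense subset of $X\times X$. As each $A_nd$ is a pseudometric,
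\[
 \limsup_{n\to\infty}|A_nd(x,y)-A_nd(x',y')|\leq D(x,x')+D(y,y').
\]
Therefore $A_{n_k}d$ converges everywhere. The limit is a pseudometric $\rho\leq D$, so it is continuous. Dominated convergence gives $P\rho=\rho$, as well as $\lambda(\rho)=\lambda(d)$ for all stationary $\lambda$. Thus $\{\rho=0\}$ is negligible, and so is its subset $\{\rho_*=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product} (a)]
One direction follows from Theorem~\ref{thm:main}~(b) and Proposition~\ref{prop:harm}. For the other, take $f=d$.
\end{proof}

\begin{corollary}\label{cor:bes}
Besicovitch-$p$-mean equicontinuity passes to factors. A minimal system with this property has a unique stationary measure.
\end{corollary}
\begin{proof}
The condition in Theorem~\ref{thm:product}~(a) passes to factors. If $X$ is minimal and $f\in C(X)$ is real, then $\lim A_nf$ is continuous and fixed by $P$. By Lemma~\ref{lem:max} it is constant, and this constant equals $\nu(f)$ for every stationary $\nu$.
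\end{proof}

\section{Mean equicontinuity via boundaries}

Throughout this section, $(X,G)$ is essentially $p$-mean equicontinuous. We construct the boundary $B$ inside $\M(X)$. We then use the measures $b\in B$ to turn the almost everywhere hypothesis \eqref{eq:ess} into a statement about closed sets.

For each $\eps>0$, fix a number $\delta(\eps)\in(0,\eps]$ satisfying \eqref{eq:ess}. For $\eta>0$, put
\[
 O_\eta=\{(x,y):\inf_g d(gx,gy)<\eta\},\qquad O_\eta[x]=\{y:(x,y)\in O_\eta\}.
\]
The set $O_\eta$ is open, symmetric and invariant, and it contains $\{D<\eta\}$.

\begin{lemma}\label{lem:O}
For every stationary $\lambda$ on $X\times X$, we have $D<\eps$ at $\lambda$-almost every point of $O_{\delta(\eps)}$.
\end{lemma}
\begin{proof}
We may assume that $\lambda$ is ergodic and that $\lambda(O_{\delta(\eps)})>0$. The support of $\lambda$ is invariant, so it meets the open set $\{d<\delta(\eps)\}$. By \eqref{eq:ess}, we have $D<\eps$ on a set of positive measure. But $D$ is almost everywhere constant.
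\end{proof}

\subsection{The boundary}

\begin{lemma}\label{lem:bdry}
Every minimal proximal subsystem $B$ of $\M(X)$ is a $p$-boundary.
\end{lemma}
\begin{proof}
Equip $B$ with the Kantorovich metric $\bar d(b,b')=\inf\kappa(d)$, where $\kappa$ runs over the couplings of $b$ and $b'$. By Proposition~\ref{prop:crit}, it suffices to show that $\Lambda(\bar d)=0$ for every ergodic stationary $\Lambda$ on $B\times B$.

Fix $\eps>0$. The measure $\int b\otimes b'\,d\Lambda$ is stationary. So $\Lambda$-almost every $(b,b')$ satisfies
\begin{equation}\label{eq:typ}
 A_n\bar d(b,b')\to\Lambda(\bar d)\quad\text{and}\quad (b\otimes b')\{d<\delta(\eps),\ D\geq\eps\}=0.
\end{equation}
By proximality, the invariant set $\supp\Lambda$ contains a point $(c,c)$. Choose a finite partition $\mathcal P$ of $X$ into Borel sets of diameter less than $\delta(\eps)$ with $c$-null boundaries. For all $(b,b')$ near $(c,c)$, the numbers $m_A=\min\{b(A),b'(A)\}$ satisfy $\sum_{A\in\mathcal P}m_A>1-\eps$. Pick such a pair for which \eqref{eq:typ} holds, and put
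\[
 \kappa_0=\sum_{A\in\mathcal P,\ m_A>0}m_A\,\frac{b|_A\otimes b'|_A}{b(A)b'(A)}.
\]
By \eqref{eq:typ}, we have $D<\eps$ almost everywhere with respect to $\kappa_0$. The marginals of $\kappa_0$ are dominated by $b$ and $b'$. Adding a measure of mass less than $\eps$, we obtain a coupling $\kappa$ of $b$ and $b'$. Since $g\kappa$ couples $gb$ and $gb'$, we have $A_n\bar d(b,b')\leq\kappa(A_nd)$. Fatou's Lemma now gives $\Lambda(\bar d)\leq\kappa(D)\leq2\eps$.
\end{proof}

We will use that, for every system $M$, the space $\M(M)$ contains a minimal strongly proximal subsystem \cite[Chapter~III]{Gla76}. Note also that proximality passes to products, subsystems and factors, since it means that all minimal subsets of the square lie in the diagonal.

\begin{proposition}\label{prop:B}
There is a $p$-boundary $B\ssq\M(X)$ such that $b(O_\eta[x])>0$ for all $x\in X$, $b\in B$ and $\eta>0$.
\end{proposition}
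\begin{proof}
Choose minimal sets $M_1,M_2,\ldots\ssq X$ whose union is dense in the union of all minimal sets, and choose minimal proximal systems $B_i\ssq\M(M_i)$. Let $B$ be the image of a minimal subset of $\prod_iB_i$ under $(b_i)\mapsto\sum_i2^{-i}b_i$. Then $B$ is minimal and proximal, so it is a $p$-boundary by Lemma~\ref{lem:bdry}.

Let $S$ be the closure of $\{(x,b)\in X\times B:x\in\supp b\}$. Its projection to $X$ is closed and invariant and meets each $M_i$. Hence this projection contains all minimal sets. We claim that $S$ contains every minimal set $N\ssq X\times B$. Indeed, if $M$ is the projection of $N$, then $S\cap(M\times B)$ contains a minimal set $N'$, which also projects onto $M$. Points $(x,b)\in N$ and $(x,b')\in N'$ are proximal, so $N=N'$.

Next, let $(U_j)$ be a countable base of $X$ and consider the open sets $V_j=\{b\in B:b(U_j)>0\}$. By Baire's Theorem, some $b_0\in B$ lies in none of the boundaries $\partial V_j$. If $(x,b_0)\in S$ and $x\in U_j$, then $b_0\in\overline{V_j}$, and so $b_0\in V_j$. Thus $(x,b_0)\in S$ implies $x\in\supp b_0$.

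The function $(x,b)\mapsto b(O_\eta[x])=(\delta_x\otimes b)(O_\eta)$ is lower semicontinuous and invariant. If it had a zero, it would vanish on a minimal set $N\ssq S$. As $N$ projects onto $B$, it contains a point $(x,b_0)$. Then $O_\eta[x]$ is a neighborhood of $x\in\supp b_0$ of measure zero, which is impossible.
\end{proof}

\subsection{The equicontinuous extension}

The following lemma reduces our task to finding suitable neighborhoods of the diagonal.

\begin{lemma}\label{lem:dec}
Let $Y\to B$ be a factor map with relation $R$. Suppose that $C_1,C_2,\ldots$ are closed invariant neighborhoods of the diagonal in $R$ whose intersection $E$ is negligible. Then $E$ is an equivalence relation, $h\colon Y\to Z=Y/E$ is a $p$-topo-isomorphy, and $Z\to B$ is equicontinuous.
\end{lemma}
\begin{proof}
We have $W=0$ on $E$. Conversely, a pair in $R$ with $W=0$ is proximal, so its orbit enters the interior of each $C_k$ in $R$. This interior is invariant and therefore contains the pair. Thus $E=R\cap\{W=0\}$ is an equivalence relation, and each $C_k$ is a neighborhood of $E$ in $R$. By Proposition~\ref{prop:crit}, $h$ is a $p$-topo-isomorphy.

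Put $f(y,y')=d_Z(h(y),h(y'))$ on $R$, so that $E=\{f=0\}$. Given $\eps>0$, compactness yields a finite intersection $C$ of the sets $C_k$ with $C\ssq\{f<\eps\}$. It also yields $\delta>0$ with $\{f\leq\delta\}\ssq C$. Since $C$ is invariant, $Z\to B$ is equicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (c) and Theorem~\ref{thm:product} (b)]
By Corollary~\ref{cor:tower}, it remains to construct the decomposition. Take $B$ from Proposition~\ref{prop:B} and put $Y=X\vee B$. We identify the relation of $Y\to B$ with
\[
 R=\{(x,x',b):(x,b),(x',b)\in Y\}.
\]
Let $\lambda_0$ be a stationary measure with support $Y$. The measure $\int\delta_x\otimes b\otimes\delta_b\,d\lambda_0(x,b)$ is stationary. Since $\{b:b(U)>0\}$ is open for open $U$, its support contains every $(x,v,b)$ with $(x,b)\in Y$ and $v\in\supp b$. For all such triples, we conclude that
\begin{equation}\label{eq:supp}
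 (v,b)\in Y\quad\text{and}\quad(x,v)\text{ lies in the maximal support of }X\times X.
\end{equation}

For $\theta,\eta>0$, consider the invariant set
\[
 C(\theta,\eta)=\Big\{(x,x',b)\in R:(b\otimes b)\big((O_\theta[x]\times O_\theta[x'])\setminus O_\eta\big)=0\Big\}.
\]
We show that a sequence of these sets satisfies the hypotheses of Lemma~\ref{lem:dec}. Write $\gamma(\eta)=\delta(\eta/2)$.

\smallskip
\emph{Step 1: $C(\theta,\eta)$ is closed.}
The quantity in its definition equals
\[
 (b\otimes b)\big((O_\theta[x]\times O_\theta[x'])\cup O_\eta\big)-(b\otimes b)(O_\eta).
\]
The first term is the $\delta_x\otimes\delta_{x'}\otimes b\otimes b$-measure of a fixed open subset of $X^4$, so it is lower semicontinuous. The second term is a lower semicontinuous invariant function on the minimal system $B$, so it is constant. Hence $C(\theta,\eta)$ is the zero set of a non-negative lower semicontinuous function.

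\smallskip
\emph{Step 2: $C(\gamma(\eta),\eta)$ contains the diagonal.}
Apply Lemma~\ref{lem:O} to $\int\delta_x\otimes b\,d\lambda_0$. For $\lambda_0$-almost every $(x,b)$, we get $D(x,u)<\eta/2$ for $b$-almost every $u\in O_{\gamma(\eta)}[x]$. Any two such points $u,u'$ satisfy $D(u,u')<\eta$, so $(u,u')\in O_\eta$. Thus $(x,x,b)\in C(\gamma(\eta),\eta)$ for a dense set of $(x,b)\in Y$. By Step~1, this holds for all $(x,b)\in Y$.

\smallskip
\emph{Step 3: $C(\gamma(\gamma(\eta)),\eta)$ is a neighborhood of the diagonal.}
Put $\zeta=\gamma(\eta)$ and $\theta=\gamma(\zeta)$. The set
\[
 V=\{(x,x',b)\in R:b(O_\theta[x]\cap O_\theta[x'])>0\}
\]
is open in $R$, and it contains the diagonal by Proposition~\ref{prop:B}. Let $(x,x',b)\in V$. By Step~2 with $\zeta$ in place of $\eta$ and by Fubini's Theorem, $b$-almost every $v\in O_\theta[x]$ satisfies $b(O_\theta[x]\setminus O_\zeta[v])=0$. The same is true for $x'$. As the two sets $O_\theta[x]$ and $O_\theta[x']$ overlap in positive measure, there is $v\in\supp b$ such that both lie in $O_\zeta[v]$ up to $b$-null sets.

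By \eqref{eq:supp}, we have $(v,b)\in Y$. So Step~2 shows that $O_\zeta[v]\times O_\zeta[v]$ lies in $O_\eta$ up to a $b\otimes b$-null set. Hence $(x,x',b)\in C(\theta,\eta)$.

\smallskip
\emph{Step 4: a negligible intersection.}
Put $\eta_k=\delta(1/k)$, $\theta_k=\gamma(\gamma(\eta_k))\leq\eta_k$ and $C_k=C(\theta_k,\eta_k)$. Let $\lambda$ be stationary on $\bigcap_kC_k$, and fix $k$. Apply Lemma~\ref{lem:O} to the two-coordinate marginals of the stationary measure
\[
 \int\delta_x\otimes\delta_{x'}\otimes b\otimes b\,d\lambda(x,x',b).
\]
For $\lambda$-almost every $(x,x',b)$ and $b\otimes b$-almost every $(u,u')$, we obtain that each of the pairs $(x,u)$, $(u,u')$, $(u',x')$ has $D<1/k$ provided it lies in $O_{\eta_k}$.

By Proposition~\ref{prop:B}, the set $O_{\theta_k}[x]\times O_{\theta_k}[x']$ has positive $b\otimes b$-measure. By the definition of $C_k$, all three pairs lie in $O_{\eta_k}$ for almost every $(u,u')$ in this set. Therefore $D(x,x')<3/k$ almost surely. As $k$ was arbitrary, \eqref{eq:dD} shows that $\lambda$ is carried by the diagonal.

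Lemma~\ref{lem:dec} now finishes the proof.
\end{proof}

\begin{corollary}\label{cor:harm}
If $X$ has a harmonic metric $\rho$, then there is a $p$-boundary $B$ such that $\rho(gx,gx')=\rho(x,x')$ for all $g\in G$ and $(x,b),(x',b)\in X\vee B$. In particular, $X\vee B\to B$ is equicontinuous.
\end{corollary}
\begin{proof}
We may take $d=\rho$, so that $D=d$ and the above applies. Let $(x,b)\in X\vee B$. By \eqref{eq:supp} and Lemma~\ref{lem:max}, we have $\rho(gx,gv)=\rho(x,v)$ for all $g\in G$ and $v\in\supp b$. Since every $O_\eta[x]$ meets $\supp b$, it follows that $x\in\supp b$. The same holds for $x'$, and we may take $v=x'$.
\end{proof}

\section{Mean equicontinuity via finite averages}

To prove Theorem~\ref{thm:finite}, we assemble finite averages into a single step distribution. The method is that of Rosenblatt \cite{Ros} and Kaimanovich and Vershik \cite{KV}. It was used for stationary states by Hartman and Kalantar \cite{HK}.

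\begin{lemma}\label{lem:KV}
Let $R\ssq X\times X$ be non-empty, closed and invariant. Suppose that convex combinations of the functions $d\circ g$, $g\in G$, can be made uniformly arbitrarily small on $R$. Then $R$ is negligible for some step distribution.
\end{lemma}
\begin{proof}
We define probability measures $q_j$ on $G$, with associated operators $P_j$. Let $q_1$ be equivalent to Haar measure. Given $q_1,\ldots,q_{j-1}$, consider the finitely many functions
\[
 f=P_{i_1}\cdots P_{i_r}d,\qquad 0\leq r<4^j,\quad i_1,\ldots,i_r<j.
\]
They are continuous and vanish on $\Delta$. By \eqref{eq:dom}, they are all bounded by $1/(2j)+Cd$ for some $C$. So there is a finitely supported $q_j$ with $P_jf\leq1/j$ on $R$ for all of them.

Put $p=\sum_j2^{-j}q_j$. For $k\geq2$, expand $P^{4^k}d$ as a convex combination of words in the $P_j$ applied to $d$. If a word contains an index $j\geq k$, consider the rightmost such index. The choice of $q_j$ and the invariance of $R$ show that the corresponding term is at most $1/k$ on $R$. The other words have total weight $(1-2^{1-k})^{4^k}$, which tends to $0$. Thus $\lambda(d)=\lambda(P^{4^k}d)\to0$ for every stationary $\lambda$ on $R$.
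\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(i)$\Rightarrow$(iii): Let $C_k$ be the closure of $\bigcup_g g\{d<1/k\}$. By (i), Lemma~\ref{lem:KV} applies to $\bigcap_kC_k$. For the resulting $p$, Lemma~\ref{lem:w} gives $\sup_{C_k}W\leq w(C_k)\to0$.

(iii)$\Rightarrow$(i): The closed invariant sets $R_k=\{(x,y):d_\T(\pi(x),\pi(y))\leq1/k\}$ are neighborhoods of $\Delta$. They decrease to $R_\pi$, which is negligible by Theorem~\ref{thm:main}~(a). By Lemma~\ref{lem:w}, there are $k$ and $N$ with $\max_{R_k}A_Nd<\eps$. The function $A_Nd$ lies in the uniformly closed convex hull of the functions $d\circ g$. Approximating it by a rational convex combination gives (i).

(iii)$\Rightarrow$(ii): The given subset of $\M(X)$ carries a stationary measure. Apply Theorem~\ref{thm:main}~(a) and Proposition~\ref{prop:crit}~(iii).

(ii)$\Rightarrow$(iii): Let $\lambda\in\M(R_\pi)$. By (ii), there is $\lambda'\in\overline{G\lambda}$ such that $\pi$ is an isomorphism with respect to the mean of the marginals of $\lambda'$. By \eqref{eq:marg}, we have $\lambda'(d)=0$. Hence $\inf_g\lambda(d\circ g)=0$ for every $\lambda\in\M(R_\pi)$. By the Minimax Theorem, $R_\pi$ satisfies the hypothesis of Lemma~\ref{lem:KV}. Now use Proposition~\ref{prop:crit} and Theorem~\ref{thm:main}~(a).
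\end{proof}

\section{Relating stationary and invariant measures}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $\mu$ be invariant with full support. Then $\mu\otimes\mu$ is stationary with support $X\times X$. By Theorem~\ref{thm:product}~(b), the three versions of mean equicontinuity agree.

Suppose that they hold. On $L^2(\mu)$, the operators $A_n$ converge strongly to the orthogonal projection $Q$ onto the $P$-fixed vectors. These vectors are $G$-invariant, because $Pf=f$ implies $\int\|f\circ g-f\|_2^2\,dp(g)=0$. Taking adjoints, we get $Q(f\circ g)=Qf$. For continuous $f$, the uniform limit of $A_n(f\circ g-f)$, which exists by Theorem~\ref{thm:product}~(a), therefore vanishes $\mu$-almost everywhere. By continuity, it vanishes everywhere. So every stationary $\nu$ satisfies $\nu(f\circ g)=\nu(f)$ and is invariant.

Finally, if all stationary measures $\nu$ are invariant, then $\nu_\omega=\nu$. Both directions now follow from Theorem~\ref{thm:main}~(a).
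\end{proof}

Next we show how the theorem of \cite{FGL} is contained in ours. There, mean equicontinuity is the continuity of the pseudometric
\[
 D_{\mathrm F}(x,y)=\sup_{(F_n)}\limsup_{n\to\infty}\frac1{|F_n|}\int_{F_n}d(tx,ty)\,dt,
\]
where $(F_n)$ runs over the left Følner sequences. A topo-isomorphy is a factor map which is an isomorphism with respect to every invariant measure. By \cite{Ros,KV}, every amenable $G$ has a \emph{Liouville} step distribution $p$. This means that all bounded continuous functions $u$ on $G$ with $u(g)=\int u(gs)\,dp(s)$ are constant.

\begin{proposition}\label{prop:amenable}
Let $G$ be amenable and let $p$ be Liouville. Then $W=D_{\mathrm F}$, and $p$-topo-isomorphy is the same as topo-isomorphy.
\end{proposition}
\begin{proof}
Taking $u(g)=(g\nu)(f)$ shows that every stationary measure $\nu$, on any system, is invariant. This proves the second claim. It also shows that $W(x,y)$ is the maximum of $\lambda(d)$ over the invariant measures on $\overline{G(x,y)}$. Limits of Følner averages are invariant, so $D_{\mathrm F}\leq W$. Conversely, given such a $\lambda$ and a Følner sequence $(F_n)$, Fubini's Theorem yields $g_n\in G$ with
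\[
 \frac1{|F_n|}\int_{F_n}d(tg_nx,tg_ny)\,dt\geq\lambda(d)-\frac1n.
\]
The left-hand side is the average along the left Følner sequence $(F_ng_n)$.
\end{proof}

For amenable $G$, it follows that mean equicontinuity and topo-isomorphy to the MEF each imply the conditions of Theorem~\ref{thm:finite}. Conversely, integrating (i) against invariant measures gives mean equicontinuity, and applying (ii) to fixed points of $\M(X)$ gives topo-isomorphy.

\section{Non-amenable examples and conclusions}

\subsection{Circle extensions of boundaries}

The following construction adapts Furstenberg's method \cite{Fur61} of using a continuous cocycle which is only measurably a coboundary. Note that a $p$-boundary with an invariant measure is a point, since this measure is its own limit measure and hence a Dirac measure.

\begin{proposition}\label{prop:circle}
Let $G$ be countable and let $B$ be a $p$-boundary with more than one point. Then there is a minimal circle extension of $B$ which is essentially, but not Besicovitch-$p$-mean equicontinuous.
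\end{proposition}
\begin{proof}
By Corollary~\ref{cor:inj}, $B$ has a unique stationary measure $\beta$. It is ergodic and has full support. It has no atoms, as the heaviest atoms would form a finite invariant set, which would carry an invariant measure.

Fix $b_0\in B$, an irrational $\alpha\in(0,1)$, and a symmetric subadditive length function $|\cdot|$ on $G$ with finite balls. We choose continuous functions $f_n\colon B\to[0,1]$, equal to $1$ near $b_0$, and put
\[
 \psi_n(b)=\alpha\max_{g\in G}\,(1-2^{-n}|g|)^+f_n(g^{-1}b),\qquad K_n=\supp\psi_n.
\]
Then $\psi_n$ is continuous and equals $\alpha$ near $b_0$, and $\|\psi_n\circ s-\psi_n\|_\infty\leq2^{-n}|s|$ for $s\in G$. As $\beta$ has no atoms, we can make $\beta(K_n)$ as small as we like by shrinking the support of $f_n$.

We make these choices inductively. Let $V_n$ be an open neighborhood of $b_0$, of diameter less than $1/n$, on which $\psi_1+\dots+\psi_{n-1}$ varies by less than $1/n$. Choose $f_n$ such that
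\[
 \beta(K_n)<2^{-n}\min\big(\{\beta(V_n)\}\cup\{\beta(U_j),\beta(U_j'):j<n\}\big),
\]
and put $U_n=V_n\cap\{\psi_n=\alpha\}$ and $U_n'=V_n\setminus K_n$. Both sets have positive measure, and this remains so after removing $\bigcup_{j>n}K_j$.

The series $c(g,b)=\sum_n(\psi_n(gb)-\psi_n(b))$ converges uniformly in $b$. It defines an action
\[
 g(b,t)=(gb,t+c(g,b))\quad\text{on }X=B\times\R/\Z.
\]
Every stationary measure on $X\times X$ is carried by pairs in a common fiber, and the distance of such a pair is preserved. So $X$ is essentially $p$-mean equicontinuous.

By the Borel--Cantelli Lemma, $\psi=\sum_n\psi_n$ is finite on an invariant set of full measure. There, $c(g,b)=\psi(gb)-\psi(b)$. So the graphs of the functions $\psi+t$, $t\in\R/\Z$, carry distinct stationary measures. In view of Corollary~\ref{cor:bes}, it remains to prove minimality.

Let $M\ssq X$ be minimal. Its fibers are cosets of the closed group of those rotations of the second coordinate which preserve $M$. If $M\neq X$, this group has finite order $k$. Setting $u(b)=kt$ for $(b,t)\in M$ then defines a continuous map $u\colon B\to\R/\Z$ with $u(gb)-u(b)=kc(g,b)$. By ergodicity, $u-k\psi$ is constant modulo $1$ on a set of full measure. In this set, pick $b_n\in U_n$ and $b_n'\in U_n'$ outside $\bigcup_{j>n}K_j$. Then $u(b_n)-u(b_n')\to0$, while $\psi(b_n)-\psi(b_n')\to\alpha$. Hence $k\alpha\in\Z$, a contradiction.
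\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (a)]
If all $p$-boundaries are points, then parts (a) and (c) of Theorem~\ref{thm:main} show that the three notions agree for minimal systems. Otherwise they do not, by Proposition~\ref{prop:circle}.

If $G$ is amenable, every $p$-boundary has an invariant measure and is a point. If not, then some system $M$ has no invariant measure. So $\M(M)$ contains a minimal strongly proximal system $B$ with more than one point. The MEF of $B$ is trivial, and $B$ satisfies condition (ii) of Theorem~\ref{thm:finite}. By that theorem and Theorem~\ref{thm:main}~(a), $B$ is a $p$-boundary for some $p$.
\end{proof}

\subsection{An action of the free group}

The next example proves Theorem~\ref{thm:sharp}~(b).

\begin{example}
Let $G$ be freely generated by $a$ and $c$, and let $p$ be uniform on the letters $a^{\pm1},c^{\pm1}$. Let $B$ be the space of infinite reduced words $\xi=\xi_1\xi_2\cdots$, which is a well-known $p$-boundary \cite{Fur73}. For letters $s,t$ with $t\neq s^{-1}$, define a permutation $\varphi(s,t)$ of $\{1,2,3\}$ by
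\[
 \varphi(a,a)=(2\,3),\qquad\varphi(c,c)=(1\,2\,3),\qquad\varphi(s,t)=\mathrm{id}\ \text{ otherwise}.
\]
Let a letter $s$ act on $Y=B\times\{1,2,3\}$ by
\[
 s(\xi,i)=\begin{cases}(s\xi,\varphi(s,\xi_1)i)&\text{if }\xi_1\neq s^{-1},\\
 (s\xi,\varphi(\xi_1,\xi_2)^{-1}i)&\text{if }\xi_1=s^{-1}.\end{cases}
\]
Then $s$ and $s^{-1}$ act by mutually inverse homeomorphisms. The system $Y$ is minimal, because $B$ is minimal and $c$ permutes the fiber over $c^\infty$ cyclically.

Suppose that $\xi$ and $\xi'$ share their first $2N$ letters, and that $g$ cancels fewer than $N$ of them. Then $g(\xi,i)$ and $g(\xi',i)$ share their first $N$ letters and their second coordinate. The convolution powers of $p$ are uniform on spheres, so under each of them the probability of cancelling at least $N$ letters is at most $3^{-N}$. Hence $Y$ is Besicovitch-$p$-mean equicontinuous.

Put $y_i^\pm=(a^{\pm\infty},i)$. If $v$ is the empty word or a reduced word ending in $c^{\pm1}$, then
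\[
 vy_i^\pm=(va^{\pm\infty},\tau_vi)
\]
with a permutation $\tau_v$ that does not depend on the sign. In particular, $y_i^+$ and $y_i^-$ are proximal. Since $a$ fixes $y_1^+$ and $y_1^-$, the translates of $\{y_1^+,y_1^-\}$ are given by these words $v$. They are pairwise disjoint, and their diameters tend to $0$. Collapsing each of them to a point therefore defines a factor $X$ of $Y$. It is minimal, and it is Besicovitch-$p$-mean equicontinuous by Corollary~\ref{cor:bes}.

Assume that $X\to Z$ is a $p$-topo-isomorphy and that $Z\to B'$ is an equicontinuous extension of a proximal system. As $Y$ is an equicontinuous extension of the minimal system $B$, every pair in a common fiber of $Y\to B$ lies in a minimal subset of $Y\times Y$. The two points of such a pair thus have the same image in $B'$. Since $y_1^+$ and $y_1^-$ are identified in $X$, all six points $y_i^\pm$ have the same image in $B'$.

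Now $(y_2^+,y_2^-)$ is proximal, and so is $a(y_2^+,y_2^-)=(y_3^+,y_2^-)$. By equicontinuity of $Z\to B'$, the points $y_2^+$, $y_2^-$ and $y_3^+$ have the same image in $Z$. By Proposition~\ref{prop:crit}, the images of $y_2^+$ and $y_3^+$ in $X$ must then be proximal. However, the orbit closure of $(y_2^+,y_3^+)$ consists of pairs $((\xi,i),(\xi,j))$ with $i\neq j$, and no such pair is identified in $X$. This is a contradiction.
\end{example}

We close with a question that our results leave open. Proposition~\ref{prop:circle} separates essential from Besicovitch-mean equicontinuity for every countable non-amenable group and a suitable $p$. The last example separates Besicovitch- from Weyl-mean equicontinuity for the free group. We do not know whether the latter two notions can be separated by a minimal action of every countable non-amenable group.

\small
\begin{thebibliography}{DKNP13}

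\bibitem[BHJ24]{BHJ} J.~Breitenbücher, L.~Haupt and T.~Jäger. Multivariate mean equicontinuity for finite-to-one topomorphic extensions. arXiv:2409.08707.

\bibitem[BQ16]{BQ} Y.~Benoist and J.-F.~Quint. \emph{Random Walks on Reductive Groups}. Springer, 2016.

\bibitem[DG16]{DG} T.~Downarowicz and E.~Glasner. Isomorphic extensions and applications. \emph{Topol. Methods Nonlinear Anal.} 48 (2016), 321--338.

\bibitem[Ede22]{Ede} N.~Edeko. The Furstenberg--Zimmer structure theorem for stationary random walks. arXiv:2212.04353.

\bibitem[FG10]{FG} H.~Furstenberg and E.~Glasner. Stationary dynamical systems. \emph{Contemp. Math.} 532 (2010), 1--28.

\bibitem[FGH23]{FGH} G.~Fuhrmann, M.~Gröger and T.~Hauser. On the continuity of Følner averages. arXiv:2303.17191.

\bibitem[FGL22]{FGL} G.~Fuhrmann, M.~Gröger and D.~Lenz. The structure of mean equicontinuous group actions. \emph{Israel J. Math.} 247 (2022), 75--123. arXiv:1812.10219.

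\bibitem[Fom51]{Fom} S.~Fomin. On dynamical systems with a purely point spectrum. \emph{Dokl. Akad. Nauk SSSR} 77 (1951), 29--32.

\bibitem[Fur61]{Fur61} H.~Furstenberg. Strict ergodicity and transformation of the torus. \emph{Amer. J. Math.} 83 (1961), 573--601.

\bibitem[Fur73]{Fur73} H.~Furstenberg. Boundary theory and stochastic processes on homogeneous spaces. \emph{Proc. Sympos. Pure Math.} 26 (1973), 193--229.

\bibitem[Gla75]{Gla75} S.~Glasner. Relatively invariant measures. \emph{Pacific J. Math.} 58 (1975), 393--410.

\bibitem[Gla76]{Gla76} S.~Glasner. \emph{Proximal Flows}. Lecture Notes in Math. 517, Springer, 1976.

\bibitem[Gla18]{Gla18} E.~Glasner. The structure of tame minimal dynamical systems for general groups. \emph{Invent. Math.} 211 (2018), 213--244.

\bibitem[Hau24]{Hau} T.~Hauser. Mean equicontinuous factor maps. arXiv:2411.15549.

\bibitem[HK23]{HK} Y.~Hartman and M.~Kalantar. Stationary $C^*$-dynamical systems. \emph{J. Eur. Math. Soc.} 25 (2023), 1783--1821.

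\bibitem[HL26]{HL} T.~Hauser and C.~Liu. The maximal mean equicontinuous factor via regional mean sensitivity. arXiv:2601.11814.

\bibitem[HZ26]{HZ} D.~M.~Hoffmann and A.~Zucker. The structure of tame minimal flows. arXiv:2612.47220.

\bibitem[KV83]{KV} V.~A.~Kaimanovich and A.~M.~Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem[Liu26]{Liu} C.~Liu. Conditional topomorphic degree and multivariate mean equicontinuity for minimal amenable group actions. arXiv:2607.27400.

\bibitem[LTY15]{LTY} J.~Li, S.~Tu and X.~Ye. Mean equicontinuity and mean sensitivity. \emph{Ergodic Theory Dynam. Systems} 35 (2015), 2587--2612.

\bibitem[McM78]{McM} D.~C.~McMahon. Relativized weak disjointness and relatively invariant measures. \emph{Trans. Amer. Math. Soc.} 236 (1978), 225--237.

\bibitem[Ros81]{Ros} J.~Rosenblatt. Ergodic and mixing random walks on locally compact groups. \emph{Math. Ann.} 257 (1981), 31--42.

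\end{thebibliography}
\end{document}
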